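\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{GUP from quantum corrections to the Hawking temperature:\\ leading logarithms through three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generalized uncertainty principle (GUP) that reproduces the Hawking temperature of quantum General Relativity, at leading logarithmic accuracy through three loops. The value $\beta=82\pi/5$, previously obtained from the Newtonian potential, depends on the radial coordinate, so we use only on-shell quantities. For a spinless hole in pure gravity, with $x=p^2/\mpl^2$, the leading terms of the deformation at one, two and three loops are $-(154\pi/45)\,x$, $(\pi^2/15)\,x^2\ln x$ and $-4\pi^3x^3\ln^2x$. The first restates Sen's entropy formula. The second corrects the two-loop entropy found in the literature, and the third is new. These last two depend neither on the ultraviolet completion nor on the ensemble. They exclude every deformation analytic in the momentum as a description of the Hawking temperature. For Kerr black holes the two-loop term changes sign with the spin, so that no single deformation, analytic or not, describes all black holes.
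\end{abstract}

\maketitle

\section{Introduction}

Arguments from string scattering and from black hole physics suggest that gravity modifies the Heisenberg relation~\cite{GUP}. The most studied generalized uncertainty principle (GUP) is\footnote{We set $\hbar=c=k_B=1$ and use the Planck mass of Ref.~\cite{SLV}, $\mpl^2=1/4G$. The signature is $(-+++)$, and spheres have positive curvature.}
\be
\Delta x\,\Delta p\geq\frac12\left(1+\beta\,\frac{\Delta p^2}{\mpl^2}\right).
\label{gup}
\ee
Experiments constrain $\beta$ only weakly~\cite{bounds}, which gives some interest to the question of whether it can be calculated.

Scardigli, Lambiase and Vagenas~\cite{SLV} proposed to fix $\beta$ by equating the Hawking temperature implied by Eq.~(\ref{gup}) with the one implied by General Relativity (GR), treated as an effective field theory. They estimated the latter from the one-loop Newtonian potential~\cite{BDH} and found $\beta=82\pi/5$. Similar comparisons have since been made for a linear and quadratic GUP, for corpuscular gravity and for asymptotic safety~\cite{later}. A negative $\beta$ has been advocated on other grounds~\cite{negative}, and the use of effective metrics in this context has been criticized~\cite{Ong}.

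A second group of works deals with the entropy, where $\beta$ corresponds to a logarithmic correction~\cite{ACS,MV}. This correction is known at one loop~\cite{oneloop}, including zero modes and ensemble dependence~\cite{Sen}. The effect of higher-curvature terms with constant, undetermined coefficients is also known~\cite{RS,CK}. The work closest to ours is by Solodukhin~\cite{Solo}. He pointed out that two graviton loops add a term $\sigma\ln M/(GM^2)$ to the entropy, and obtained $\sigma=209/480$ from the Goroff--Sagnotti pole~\cite{GS}. That pole, however, is not the coefficient of the physical logarithm~\cite{Bern15,Bern17}. We know of no three-loop result.

In this paper we carry the comparison of Ref.~\cite{SLV} to three loops. Graviton scattering fixes the running of the higher-curvature couplings, and the running fixes the highest power of $\ln M$ at each order in the entropy. This use of the renormalization group goes back to Weinberg~\cite{Weinberg79}, and has been applied at one loop to extremal charged holes~\cite{WGC}. The running itself is known~\cite{Bern17,Dunbar,BFHP}, but we derive it again because its signs and normalizations are decisive here. Our new results are the two-loop coefficient for any number of free massless fields of spin at most one ($\sigma=-1/480\pi$ in pure gravity), the three-loop coefficient in pure gravity, the spin dependence of both, and the resulting restrictions on the GUP.

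\section{Hawking temperature for a general GUP}

To go beyond first order we let the resolution attainable with quanta of energy $E$ be
\be
\delta x=\frac{1}{2E}\,F\!\left(\frac{E^2}{\mpl^2}\right),\qquad F(0)=1 .
\label{micro}
\ee
Equation~(\ref{gup}) is the case $F(x)=1+\beta x$. Following Refs.~\cite{ACS,SLV}, we put $E=T$ and take $\delta x$ proportional to the classical Schwarzschild radius. The undeformed limit must give $T_{\rm H}=1/8\pi GM$, so $\delta x=4\pi GM$ and
\be
F(x)=\frac{T}{T_{\rm H}},\qquad x=\frac{T^2}{\mpl^2}.
\label{dict}
\ee
The argument leading to Eq.~(\ref{dict}) is heuristic. We adopt this equation as the \emph{definition} of the deformation associated with a given $T(M)$, which is also the sense in which $\beta$ is computed in Ref.~\cite{SLV}.

With $1/T=dS/dM$ and $S_0\equiv4\pi GM^2$, Eq.~(\ref{dict}) becomes
\be
\frac1F=\frac{dS}{dS_0},\qquad \frac{1}{S_0}=\frac{4\pi x}{F^2}.
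\label{FS}
\ee
Our task is therefore to find $S(M)$.

\section{Temperature from the effective theory of gravity}

\subsection{Newtonian potential and radial coordinate}

In Ref.~\cite{SLV} the potential is converted into a metric with $-g_{tt}=1-2GM/r+\epsilon(r)$, and then
\be
\beta=\frac{4\pi^2M^2}{\mpl^2}\,\big[2\epsilon+r\epsilon'\big]_{r=2GM}.
\label{old}
\ee
Let us apply this rule to the \emph{classical} Schwarzschild solution, written in a coordinate $\bar r$ defined by $r=\bar r+\xi G/\bar r$. To first order in $\xi$ we have $\epsilon=2\xi G^2M/\bar r^3$, and Eq.~(\ref{old}) gives
\be
\beta=-4\pi^2\xi .
\ee
The choice $\xi=-41/10\pi$ reproduces both the quantum term of the potential and the value $82\pi/5$, although the temperature of this geometry is exactly $T_{\rm H}$.

The reason is that the surface gravity contains a factor $(-g_{tt}g_{\bar r\bar r})^{-1/2}$, which here cancels the apparent shift. Equation~(\ref{old}) sets this factor to one, and a potential does not determine it. The coordinate dependence of quantum-corrected metrics was stressed in Ref.~\cite{Kirilin}. We avoid it by using only the $S$-matrix and the partition function.

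\subsection{Effective action}

Let $W_\pm$ be the traceless $3\times3$ matrices by which the Weyl tensor acts on self-dual and anti-self-dual two-forms. On a Ricci-flat space,
\be
R_{abcd}R^{abcd}&=&4\,(\tr W_+^2+\tr W_-^2),\nonumber\\
R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}&=&8\,(\tr W_+^3+\tr W_-^3).
\label{norm}
\ee
Up to field redefinitions, the general parity-even Lagrangian with at most eight derivatives and no cosmological constant is~\cite{basis}
\be
{\cal L}&=&\frac{R}{16\pi G}+c_2\,{\cal E}+c_3\,(\tr W_+^3+\tr W_-^3)\nonumber\\
&&+\,c_4\left[(\tr W_+^2)^2+(\tr W_-^2)^2\right]\nonumber\\
&&+\,\tilde c_4\,\tr W_+^2\,\tr W_-^2 ,
\label{L}
\ee
where ${\cal E}$ is the Euler density. In dimensional regularization, insertions of ${\cal E}$ in loops leave local remainders. We absorb these in the other couplings, as is standard for evanescent operators~\cite{DG}. Then $c_2$ drops out of scattering and adds only a constant to the entropy.

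The couplings depend on the renormalization scale $\mu$. Their values at $\mu=\mpl$ encode the ultraviolet completion and are left arbitrary. Since counterterms are local and independent of the background, the same running applies to scattering in flat space and to the black hole.

Through two loops we also allow $n_S$ real scalars, $n_F$ Dirac fermions and $n_V$ vectors. They are massless, minimally coupled and otherwise free. The number of bosonic minus fermionic states, graviton included, is
\be
N=2+n_S+2n_V-4n_F .
\ee
All three-loop statements refer to pure gravity, where $N=2$.

\subsection{Scattering of four gravitons of equal helicity}

We write $g_{ab}=\eta_{ab}+2\kappa h_{ab}$, with $\kappa^2=8\pi G$, and treat all particles as incoming. A wave $h_{ab}=e_ae_b\,e^{ikx}$ has curvature $\kappa f_{ab}f_{cd}\,e^{ikx}$, where $f_{ab}=k_ae_b-k_be_a$. The amplitude for four positive helicities is
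\be
{\cal M}=\kappa^4\,{\cal T}^2A,\qquad
{\cal T}^2=\frac{(f_1\cdot f_2)^2(f_3\cdot f_4)^2}{s^4},
\ee
with $f_i\cdot f_j=f_{i\,ab}f_j^{ab}$. For normalized polarizations ${\cal T}^2$ is a permutation-symmetric phase. We shall need three contributions to $A$,
\be
A=-\frac{N\,\Sigma_2}{3840\pi^2}+\frac{15}{2}\,c_3\,stu+\frac12\,c_4\,\Sigma_4+\dots,
\label{A}
\ee
where $\Sigma_n=s^n+t^n+u^n$. The tree amplitude of GR vanishes for these helicities. The first term is the known one-loop amplitude, given in Eq.~(16) of Ref.~\cite{Bern17}.

The $c_4$ term follows from $\tr W_+^{(i)}W_+^{(j)}=\kappa^2(f_i\cdot f_j)^2/4$, since each of the three pairings of the legs occurs eight times.

For the $c_3$ term we evaluate $c_3\int\sqrt{-g}\,\tr W_+^3$ on a self-dual solution in Pleba\'nski's form~\cite{Pleb},
\be
h_{ab}=-b_a{}^cb_b{}^d\partial_c\partial_d\Theta,\qquad
\Box\Theta=\kappa\,h^{ab}\partial_a\partial_b\Theta ,
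\label{heaven}
\ee
where $b$ is a constant two-form with $b_a{}^cb_c{}^d=0$. In this gauge $\sqrt{-g}=1$, and $W_+$ is exactly linear in $\Theta$. A Fourier mode of $\Theta$ has $e_i=bk_i$. With $X_{ij}=k_i\cdot e_j=-X_{ji}$ we have $f_i\cdot f_j=2X_{ij}^2$, and Eq.~(\ref{norm}) gives the cubic vertex $6c_3\kappa^3X_{12}^2X_{23}^2X_{31}^2$. By Eq.~(\ref{heaven}), two waves source a third with coefficient $-2\kappa X_{ij}^2/s_{ij}$, where $s_{ij}=-(k_i+k_j)^2$. Hence
\be
{\cal M}=-12\,c_3\kappa^4\sum_{i<j}\frac{X_{ij}^2X_{kl}^6}{s_{ij}},
\label{sum}
\ee
where $k,l$ are the other two legs.

For null momenta we can write $s_{ij}=X_{ij}(z_j-z_i)$, with $z_i$ a stereographic coordinate of the direction of $k_i$. Momentum conservation reads $\sum_jX_{ij}=\sum_jX_{ij}z_j=0$. After a rescaling of $b$, its solution is $X_{ij}=\varepsilon_{ijkl}(z_l-z_k)$, with no sum. Then ${\cal T}^2=16$, and the sum in Eq.~(\ref{sum}) equals $\sum_{i<j}s_{ij}(z_i-z_j)^4$. This expression and $stu$ are both totally antisymmetric polynomials of degree six in the four $z_i$, so they are proportional. At $z=(0,1,2,3)$ their values are $120$ and $-12$. Therefore ${\cal M}=120\,c_3\kappa^4stu$, as stated in Eq.~(\ref{A}).

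The relative sign of the first two terms in Eq.~(\ref{A}) can be checked independently. For a real scalar of mass $m_s$ in the loop, the box representation of Ref.~\cite{BDPR} gives
\be
A=\sum\int\frac{da}{16\pi^2}\left[\frac{m_s^8}{(m_s^2-y)^2}-m_s^4-2m_s^2y-3y^2\right].\nonumber
\ee
Here $y=a_1a_3s+a_2a_4t$, the Feynman parameters range over a simplex of volume $1/6$, and the sum is over the three pairs of Mandelstam variables. One finds $\sum\int y^2=\Sigma_2/720$ and $\sum\int y^3=stu/2016$. At $m_s=0$ we recover the first term of Eq.~(\ref{A}) for one state. At large $m_s$ we recover the second, with $c_3/8=1/(30240\cdot16\pi^2m_s^2)$. This is the heat-kernel value, sign included~\cite{Goon}.

\subsection{Running couplings from unitarity}

The first logarithms in $A$ come from two-particle cuts, with a term of Eq.~(\ref{A}) on one side and a GR tree on the other. The tree is nonzero only if the cut lines are gravitons of equal helicity. It then equals $32\pi Gs/\sin^2\theta'$, where $\theta'$ is its scattering angle. The three-particle cuts of the two-loop amplitude vanish~\cite{Bern17}. Thus, in the $s$ channel,
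\be
{\rm Im}\,A=\frac{1}{16\pi}\int\frac{d\Omega'}{4\pi}\,\frac{32\pi Gs}{\sin^2\theta'}\,A' ,
\label{cut}
\ee
where $A'$ is evaluated on the intermediate momenta. The prefactor combines the phase space $1/8\pi$, a factor $1/2$ from unitarity, $1/2$ for identical particles, and $2$ for the position of the tree.

The poles at $\theta'=0,\pi$ give the universal soft-graviton factor, which is ultraviolet finite. As in Ref.~\cite{Bern17}, we remove it by replacing $A'$ with $A'-A$. We then expand in Legendre polynomials, following Ref.~\cite{BFHP}. With $P_2=1-6tu/s^2$,
\be
\Sigma_2=\frac{s^2}{3}(5+P_2),\qquad stu=\frac{s^3}{6}(1-P_2).
\label{pw}
\ee
The constant parts cancel in $A'-A$. For a part $A_2P_2$ we use the addition theorem together with $P_2(\cos\theta')-1=-\frac32\sin^2\theta'$, and obtain ${\rm Im}\,A=-3Gs\,A_2P_2$. The loop therefore contains
\be
\frac{3G}{\pi}\,s\,A_2P_2\,\ln\frac{-s}{\mu^2}+\mbox{crossed terms}.
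\ee
The tree terms must cancel this dependence on $\mu$:
\be
\frac{dA_{\rm tree}}{d\ln\mu}=\frac{6G}{\pi}\sum_{\rm channels}s\,A_2P_2 .
\label{master}
\ee
Since $s+t+u=0$, the required sums are $\sum s^3P_2=-15\,stu$ and $\sum s^4P_2=\Sigma_4$. Inserting the first two terms of Eq.~(\ref{A}), we find\footnote{The two-loop coefficient of $\ln\mu^2$ agrees with Eq.~(13) of Ref.~\cite{Bern17}. The sign of a cubic coupling depends on conventions, which is why we have fixed it directly. Equation~(\ref{rg4}) has the structure found in Refs.~\cite{Dunbar,BFHP}. Relative to the triangle, the bubble coefficient printed in Eq.~(45) of the preprint~\cite{Dunbar} is twice ours. The same angular integral appears in Eq.~(30) of Ref.~\cite{Bern17}, with which we agree.}
\be
\frac{dc_3}{d\ln\mu}&=&\frac{NG}{960\pi^3},\label{rg3}\\
\frac{dc_4}{d\ln\mu}&=&-\frac{15G}{\pi}\,c_3+\gamma\,G^2,\label{rg4}\\
\frac{d\tilde c_4}{d\ln\mu}&=&\tilde\gamma\,G^2 .\label{rg4t}
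\ee
Here $\gamma$ and $\tilde\gamma$ are unknown three-loop numbers, which we shall not need. In pure gravity, dimensional analysis allows only $Gc_3$ and $G^2$ in the last two equations.

The absence of $Gc_3$ in Eq.~(\ref{rg4t}) follows from helicity counting~\cite{Dunbar}. The coupling $\tilde c_4$ contributes to the amplitude $(++--)$, of total helicity zero. Four-point GR trees have total helicity zero, while those linear in $c_3$ do not. Total helicity adds across a cut, so this amplitude has no cut at order $Gc_3$.

With $\ell=\ln(\mu/\mpl)$, the solution is
\be
c_3&=&c_3(\mpl)+\frac{NG}{960\pi^3}\,\ell,\nonumber\\
c_4&=&-\frac{G^2}{64\pi^4}\,\ell^2+O(\ell),\qquad \tilde c_4=O(\ell),
\label{run}
\ee
where $N=2$ has been used in the second line.

\subsection{Entropy from the running couplings}

We define the entropy as in Ref.~\cite{Sen}, through the loop expansion of the Euclidean path integral. The hole is placed in a box whose size is a fixed large multiple of its radius, and the contributions of the wall and of the surrounding radiation are discarded. All we use about this subtraction is that it brings in no independent length, and so leaves intact the $\mu$ dependence dictated by the bulk counterterms.

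Let the Euclidean period be $8\pi m$, so that classically $m=GM$. To first order, a term $\delta{\cal L}$ changes $\ln Z$ by $\int\sqrt g\,\delta{\cal L}$, evaluated on the uncorrected solution~\cite{RS}. On Schwarzschild, $W_\pm=\psi\,{\rm diag}(2,-1,-1)$ with $\psi=m/r^3$. Thus $\tr W_\pm^2=6\psi^2$, $\tr W_\pm^3=6\psi^3$, and
\be
I_n\equiv\int\sqrt g\,\psi^n=\frac{32\pi^2\,m^{4-2n}}{3(n-1)\,8^{n-1}} .
\label{In}
\ee
The couplings contribute $12c_3I_3+36(2c_4+\tilde c_4)I_4$. Adding all the loop terms allowed by dimensional analysis, we have in pure gravity
\be
\ln Z&=&-\frac{4\pi m^2}{G}+B\ln m+{\rm const}\nonumber\\
&&+\,\frac{\pi^2c_3+G\phi_1}{m^2}+\frac{\pi^2(2c_4+\tilde c_4)}{4m^4}\nonumber\\
&&+\,\frac{Gc_3\phi_2+G^2\phi_3}{m^4}+\dots
\label{Z}
\ee
Here $B$ is a one-loop number, and the $\phi_i$ are functions of $\mu m$ alone. The omitted terms, among them $c_3^2$, are of order $m^{-6}$ up to logarithms.

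Matter does not change the form of the $m^{-2}$ term. Apart from ${\cal E}$, its on-shell one-loop counterterms are at least quartic in the matter fields~\cite{matter}. Their expectation values require two further loops, and start at order $m^{-4}$.

Since $Z$ is independent of $\mu$, we may choose $\mu=1/m$. The unknown $\phi_i$ then become pure numbers. All logarithms beyond one loop now reside in the couplings (\ref{run}), with $\ell=-\frac12\ln S_0+{\rm const}$ at $m=GM$.

The entropy follows from $Z$ by an inverse Laplace transform and a projection on the spin, both performed by steepest descent. Near the classical saddle, each logarithm splits into a multiple of $\ln S_0$ and a regular function of the integration variables. The one-loop logarithm has a constant coefficient, also for rotating holes~\cite{Sen}, so its $\ln S_0$ part factors out of the integral. The remaining logarithmic terms enter first through their values at the classical saddle. Every displacement of the saddle, or fluctuation about it, costs a further factor $1/S_0$, and so contributes at most $O(\ln S_0/S_0^2)$.

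The leading logarithms of $S$ are therefore those of $\ln Z$ at $m^2=GS_0/4\pi$. They are contained in $4\pi^3c_3/(GS_0)$ and $8\pi^4c_4/(GS_0)^2$, and we obtain
\be
S&=&S_0+\frac C2\ln S_0+k_0-\frac{N}{480}\,\frac{\ln S_0}{S_0}+\frac{k_1}{S_0}\nonumber\\
&&-\,\frac{1}{32}\,\frac{\ln^2S_0}{S_0^2}+O\!\left(\frac{\ln S_0}{S_0^2}\right),
\label{S}
\ee
where the second line is for pure gravity. The constants $k_0$ and $k_1$ depend on the ultraviolet completion.

The one-loop coefficient is given by Eqs.~(1.2) and (1.5) of Ref.~\cite{Sen}. If $e^S$ counts states of zero spin per unit mass,
\be
C=\frac{154+2n_S+7n_F-26n_V}{90}.
\label{C}
\ee
Fixing only $J_z$ adds $2$ to $C$, and summing over all spins adds $3$. By the argument above, the two- and three-loop logarithms are the same in all these ensembles. One may also wish to assign an energy of order $T$ to the hole rather than to its atmosphere. This sends $S_0$ to $S_0+{\rm const}+O(1/S_0)$, and changes none of the three displayed logarithms.

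In the notation of Ref.~\cite{Solo}, Eq.~(\ref{S}) gives
\be
\sigma=-\frac{N}{960\pi},
\ee
that is, $-1/480\pi$ in pure gravity instead of $209/480$. The two calculations differ in two substantive respects.

First, the pole used in Ref.~\cite{Solo} includes evanescent contributions. It changes if one adds a three-form field with no propagating states, whereas the running does not~\cite{Bern15}.

Second, Ref.~\cite{Solo} neglects the change of the geometry, as its author notes. In our normalization, the horizon term computed there is $6\pi^2c_3/m^2$. At fixed mass, however, the horizon moves to $r=2m(1-5\pi Gc_3/8m^4)$~\cite{CK}, and the area term changes by $-5\pi^2c_3/m^2$. The sum is $\pi^2c_3/m^2$, which also provides a check of Eq.~(\ref{Z}).

\subsection{Computing the deformation}

Differentiating Eq.~(\ref{S}) gives
\be
\frac1F&=&1+\frac{C}{2S_0}+\frac{N\ln S_0+{\rm const}}{480\,S_0^2}\nonumber\\
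&&+\,\frac{\ln^2S_0}{16\,S_0^3}+O\!\left(\frac{\ln S_0}{S_0^3}\right).
\ee
By Eq.~(\ref{FS}), $1/S_0=4\pi x\,[1+4\pi Cx+O(x^2\ln x)]$. Cross terms with $C$ raise the power of $x$ without adding a logarithm, so they affect only subleading terms. In pure gravity we thus arrive at our main result,
\be
F(x)&=&1-\frac{154\pi}{45}\,x+\frac{\pi^2}{15}\,x^2\ln x+k\,x^2\nonumber\\
&&-\,4\pi^3x^3\ln^2x+O(x^3\ln x),
\label{main}
\ee
where $k$ is an undetermined constant. With matter, $F=1+\beta x+\beta_2\,x^2\ln x+O(x^2)$, where
\be
\beta=-2\pi C,\qquad \beta_2=\frac{\pi^2N}{30}.
\label{betas}
\ee
For example, the graviton together with one free photon gives $\beta=-128\pi/45$ and $\beta_2=2\pi^2/15$.

If $N\neq0$, then $F$ contains $p^4\ln p$ and has no fourth-order Taylor expansion at $p=0$. No choice of the couplings at the Planck scale removes this term. Hence \emph{no deformation analytic in the momentum reproduces the two-loop Hawking temperature}. This covers Eq.~(\ref{gup}) and its polynomial, exponential, rational and square-root extensions, whatever their parameters.

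\subsection{Rotating black holes}

One might still hope that the non-analytic function (\ref{main}) is universal. We test this on a Kerr black hole, treated in the saddle-point sense of Ref.~\cite{Sen}, at large mass and fixed
\be
\chi=\frac{J}{GM^2}=\sin2\alpha,\qquad 0\leq\alpha<\frac\pi4 .
\ee
With $a=m\chi$, the horizon radius obeys $r_++ia=\rho\,e^{i\alpha}$, where $\rho=2m\cos\alpha$. The classical temperature is $T_0=\tau/8\pi m$, with $\tau=\cos2\alpha/\cos^2\alpha$.

The matrices $W_\pm$ keep their form, with $\psi=m/\zeta^3$ and its conjugate, where $\zeta=r-ia\cos\theta$. The volume element is $\zeta\bar\zeta\sin\theta$. Such integrals were evaluated for constant couplings in Ref.~\cite{RS}. For general $n$, writing $\zeta_+$ for $\zeta$ at $r=r_+$, we have
\be
\int_{r_+}^\infty\!dr\,\bar\zeta\,\zeta^{1-3n}
&=&\frac{2r_+\zeta_+^{2-3n}}{3n-2}-\frac{(3n-4)\,\zeta_+^{3-3n}}{(3n-2)(3n-3)},\nonumber\\
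\int_{-1}^1\!d\cos\theta\;\zeta_+^{-j-1}&=&\frac{2\sin j\alpha}{j\,a\,\rho^{\,j}} .\nonumber
\ee
Combining these and multiplying by $2\pi m^n/T_0$, we find that Eq.~(\ref{In}) acquires the factor
\be
w_n=\frac{\sin[(3n-2)\alpha]}{(3n-2)\,\sin\alpha\,\cos2\alpha\,\cos^{3n-5}\alpha}.
\label{w}
\ee
As checks, $w_n\to1$ for $\alpha\to0$, and $w_2=1$ identically, as the Gauss--Bonnet theorem requires.

The argument leading to Eq.~(\ref{S}) is otherwise unchanged, except that its constants become functions of $\chi$. Keeping $S_0=4\pi GM^2$, the two- and three-loop leading logarithms of the Kerr entropy are
\be
-\frac{N\,w_3}{480}\,\frac{\ln S_0}{S_0},\qquad
-\frac{w_4}{32}\,\frac{\ln^2S_0}{S_0^2}.
\label{SK}
\ee
We now differentiate at fixed $J$, so that $\chi\propto1/S_0$. Using $T_0/T=\tau\,\partial S/\partial S_0$ and $x\simeq\tau^2/4\pi S_0$, we get
\be
\frac{T}{T_0}&=&1+\beta(\chi)\,x+\beta_2(\chi)\,x^2\ln x+O(x^2),\nonumber\\
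\beta_2(\chi)&=&\frac{\pi^2N}{30\,\tau^3}\,\frac{d(\chi w_3)}{d\chi}.
\label{TK}
\ee
The function $\beta(\chi)$ involves the finite part of the one-loop determinant, which we do not need.

Suppose that a single function $F$ in Eq.~(\ref{micro}) describes all these holes. We allow any calibration $E=q(\chi)\,T$ with $q>0$, and any classical length $\delta x$. The undeformed limit forces $\delta x=1/(2qT_0)$, and therefore $T/T_0=F(q^2x)$. The nonrotating case fixes the expansion of $F$, and comparison of the $x^2\ln x$ terms then requires
\be
\beta_2(\chi)=\left[\frac{q(\chi)}{q(0)}\right]^4\beta_2(0).
\ee
In particular, $\beta_2$ could not change sign. But $d(\chi w_3)/d\chi$ equals $1$ at $\chi=0$. It is negative at $\alpha=\pi/7$, or $\chi\simeq0.78$, where $w_3\propto\sin7\alpha$ decreases through a simple zero. Hence, for $N\neq0$, \emph{no spin-independent deformation reproduces the two-loop temperatures of all Kerr black holes}. The obstruction arises well away from extremality.

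\section{Conclusions}

We have matched a general GUP to the Hawking temperature of quantum GR, using coordinate-independent quantities. The value $\beta=82\pi/5$ of Ref.~\cite{SLV} is replaced by the expansion (\ref{main}).

Its first coefficient is Sen's result in a different language. It depends on how spins are counted, although in pure gravity it is negative in each of the ensembles considered. The coefficients $\pi^2/15$ and $-4\pi^3$ have no such ambiguity, and every ultraviolet completion with the same massless spectrum must reproduce them. They rest on the entropy formulas (\ref{S}) and (\ref{SK}), which make no reference to the GUP and can also serve as tests of microscopic state counting.

We close with two remarks on the scope of these results. First, they are statements of perturbation theory at $M\gg\mpl$, and say nothing about a minimal length or about remnants. The constant $k$ is not computed. The three-loop term is distinguished from $kx^2$ by its functional form and is numerically smaller.

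Second, Eq.~(\ref{main}) describes the deformation defined by the temperature, and we have not derived a modified commutator. The result for Kerr black holes shows that the distinction matters. A fundamental GUP is not ruled out, but the usual microscope argument cannot turn any universal relation of the form (\ref{micro}) into the temperatures that quantum GR predicts.

\end{document}
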